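\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Cell}{\mathcal C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title[Counting Salem growth rates]{Counting the Salem numbers that are growth rates of hyperbolic Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every even degree $d\ge4$, a positive proportion of the Salem numbers are not growth rates of finite-volume hyperbolic Coxeter polyhedra, whatever the dimension. For all large $d$ this proportion is one, and we find the exact order of magnitude of the number of exceptions of degree at most $d$. For $d\le16$, in contrast, a positive proportion of the Salem numbers are growth rates.
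\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P\subset\HH^n$, $n\ge2$, be a \emph{Coxeter polyhedron}, that is, a convex polyhedron of finite volume whose dihedral angles are integer submultiples of $\pi$. The set $S$ of reflections in its facets generates a discrete group $W$. If $a_k$ counts the elements of $W$ of $S$-length $k$, then $f_S(t)=\sum a_kt^k$ is a rational function, and the \emph{growth rate} $\tau=\limsup\sqrt[k]{a_k}$ of $P$ is an algebraic integer bigger than $1$.

A \emph{Salem number} is a real algebraic integer $>1$ whose other conjugates lie in the closed unit disk, with at least one on its boundary. Its degree $d$ is even and at least $4$. By work of Floyd, Plotnick and Parry \cite{FP,Parry}, compact Coxeter polyhedra in $\HH^2$ and $\HH^3$ have Salem numbers or quadratic units as growth rates. Call a Salem number \emph{realisable} if it is the growth rate of a Coxeter polyhedron of some dimension.

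Kellerhals and Liechti \cite[Theorem 1]{KL} proved that some Salem numbers are not growth rates of compact Coxeter polyhedra. Their examples are the five known Salem numbers strictly between the growth rates $1.176\ldots$ and $1.230\ldots$ of the triangle groups $[3,7]$ and $[3,8]$. Lower bounds for growth rates, such as those in \cite{Hir,KK,BK} and the one of Oh \cite{Oh} for abstract right-angled groups, exclude small Salem numbers from particular classes of groups. All these arguments concern a bounded interval, and hence finitely many Salem numbers of each degree.

The number of Salem numbers $\le X$ of degree $d$ is asymptotic to a constant times $X^{d/2}$, by a theorem of G\"otze and Gusakova \cite{GG}. We speak of a \emph{positive proportion} of them when the corresponding count is at least a positive constant times $X^{d/2}$ for all large $X$. Our first main result is an obstruction that applies to Salem numbers of any size.

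\begin{theorem}\label{thm1}
There is an absolute constant $c>0$ such that every conjugate $\alpha$ of a realisable Salem number of degree $d$ satisfies $|\alpha-1|\ge c\,d^{-4}$. For every even $d\ge4$, a positive proportion of the Salem numbers of degree $d$ are not realisable.
\end{theorem}

Let $R_d(X)$ be the number of realisable Salem numbers $\le X$ of degree at most $d$. With Euler's function $\varphi$, put
\[
\kappa(d)=\max\Big\{\,|\mathcal K|\ :\ \mathcal K\subset\{2,3,4,\dots\},\ \sum_{k\in\mathcal K}\max(2,\varphi(k))\le d\,\Big\}.
\]
Then $\kappa(d)=d/2$ for $d=4,6,8$, and $\kappa(d)<d/2$ for $d\ge10$. The number of $k$ with $\varphi(k)\le y$ is asymptotic to $y\,\zeta(2)\zeta(3)/\zeta(6)$, see \cite{Bat}, and therefore
\[
\kappa(d)\sim\sqrt{2d\,\zeta(2)\zeta(3)/\zeta(6)}=1.97\ldots\cdot\sqrt d\qquad(d\to\infty).
\]
Our second main result gives the order of magnitude of $R_d(X)$.

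\begin{theorem}\label{thm2}
There is an integer $d_0$ such that for every even $d\ge d_0$,
\[
R_d(X)\asymp_d X^{\kappa(d)}\qquad(X\to\infty).
\]
In particular, almost all Salem numbers of degree $d$ are not realisable. If only polyhedra of dimensions $2$ and $3$ are admitted, the same estimate holds for every even $d\ge4$.
\end{theorem}

Thus polygons and $3$-polyhedra realise a positive proportion of the Salem numbers of degree $d$ exactly when $d\le8$. One might expect higher dimensions to change nothing, since no compact Coxeter polyhedron of dimension $n\ge4$ with a Salem growth rate was known in \cite{KL}, and we have found none in the later literature. This expectation is false.

\begin{theorem}\label{thm3}
For $d=10,12,14$ and $16$, a positive proportion of the Salem numbers of degree $d$ are growth rates of compact Coxeter polyhedra in $\HH^4$.
\end{theorem}

So a restriction on $d$ is necessary in Theorem~\ref{thm2}. We do not compute a value for $d_0$, and for $18\le d<d_0$ we do not decide whether the realisable Salem numbers have density zero.

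In Section~\ref{sec:prelim}, we collect formulas for growth functions, reduce to compact polyhedra, and compare growth rate and volume. In Section~\ref{sec:conj}, we bound the dihedral angles in terms of the degree of the growth rate and deduce Theorem~\ref{thm1}. Theorem~\ref{thm2} is proved in Section~\ref{sec:count}. In Section~\ref{sec:120}, we build the polyhedra of Theorem~\ref{thm3} from pieces of the right-angled $120$-cell.

\section{Coxeter polyhedra and their growth}\label{sec:prelim}

\subsection{Growth functions and Salem numbers}

General references are \cite{Davis} and \cite{Vin}. Let $P\subset\HH^n$ be a Coxeter polyhedron with $N$ facets and $v$ vertices. A subset $T\subset S$ is \emph{spherical} if it generates a finite group $W_T$. The spherical subsets correspond to the faces of $P$ other than the ideal vertices, with $|T|$ equal to the codimension. A face of codimension two is a \emph{ridge}, and it has \emph{label} $p$ if its dihedral angle is $\pi/p$. A compact $P$ is simple, and it has dimension $n\le29$ by Vinberg's theorem \cite{Vin}. For compact polyhedra, constants depending on $n$ are therefore absolute. The constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute unless we say otherwise.

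Write $[q]=1+t+\dots+t^{q-1}$. The formulas of Steinberg and Solomon read
\begin{equation}\label{eq:St}
F(t)=F_P(t):=\frac1{f_S(t^{-1})}=\sum_{T\text{ spherical}}\frac{(-1)^{|T|}}{f_T(t)},\qquad f_T(t)=\prod_{i=1}^{|T|}[q_i].
\end{equation}
Here the $q_i\ge2$ are the \emph{degrees} of $W_T$, that is, its exponents plus one. We denote the largest of them by $q_T$, with $q_\varnothing=1$. The number of reflections in $W_T$ is $r_T=\deg f_T$, and $f_T'(1)/f_T(1)=r_T/2$. In rank at most $29$, a degree $p>58$ can only come from a dihedral factor $I_2(p)$. The function $F$ is a quotient of monic integer polynomials, $F(\infty)=1$, and $\tau$ is its largest real zero. Clearly $\tau\le N$.

The first lemma is a variant, with cusps, of the reciprocity argument of Charney and Davis \cite{CD}.

\begin{lemma}\label{lem:cusp}
If the growth rate of $P$ is a Salem number, then $P$ is compact.
\end{lemma}

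\begin{proof}
Let $c_U$ be the number of ideal vertices of the face given by a spherical set $U$. Euler's relation for this face says that $\sum_{T\supset U}(-1)^{|T|}=(-1)^n(1-c_U)$. Applying Steinberg's formula to each $W_T$, we get
\[
F(t^{-1})=\sum_T(-1)^{|T|}\sum_{U\subset T}\frac{(-1)^{|U|}}{f_U(t)}=(-1)^n\Big(F(t)-\sum_{w\text{ ideal}}F_w(t)\Big),
\]
where $F_w$ is the function \eqref{eq:St} for the group generated by the reflections in the facets through $w$. This group has polynomial growth, so $F_w(\tau)>0$. If there is an ideal vertex, then $F(\tau)=0\ne F(\tau^{-1})$. But a Salem number is conjugate to its inverse.
\end{proof}

From now on, \emph{all polyhedra are compact}. Put $x=t+t^{-1}$. For $k\ge2$, let $\Psi_k(x)$ be the minimal polynomial of $2\cos(2\pi/k)$, so that $2\deg\Psi_k=\max(2,\varphi(k))$. Summing over the primitive $k$-th roots of unity, define
\[
h_k(x)=\sum_\zeta\frac{2-\zeta-\zeta^{-1}}{x-\zeta-\zeta^{-1}}.
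\]
This function has denominator $\Psi_k$ and positive residues. A comparison of residues gives
\begin{equation}\label{eq:g}
g_p:=\frac{t\,[p-1]}{[2][p]}=\frac1{2p}\sum_{k\mid p,\ k\ge2}h_k(x).
\end{equation}
The next lemma is essentially due to Parry \cite{Parry}.

\begin{lemma}\label{lem:low}
Put $G=F$ if $n=2$, and $G=\frac{t+1}{t-1}F$ if $n=3$. Then
\[
G=1-\sum_{k\ge2}a_kh_k(x)
\]
with rational $a_k\ge0$, and $a_k=0$ unless $k$ divides a degree of some $W_T$. As a function of $x$, it has one simple zero between any two consecutive poles. Its only other zero is $\tau+\tau^{-1}$, and it is negative between its largest pole and this zero.
\end{lemma}

\begin{proof}
For $n=2$, formula \eqref{eq:St} gives $G=1-\sum_wg_{p_w}$, where $\pi/p_w$ is the angle at the vertex $w$. For $n=3$, use $N=2+v/2$ and share the term of each edge between its ends. This gives $G=1-\sum_w\gamma_w$, where $\gamma_w=t[q-1][q'-1]/(2[q][q'])$ if the group of $w$ has degrees $2,q,q'$. For the types $I_2(p)\times A_1$, $A_3$, $B_3$ and $H_3$, the function $\gamma_w$ equals
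\[
\frac{g_p}2,\qquad\frac{h_4}8,\qquad\frac{h_2}{48}+\frac{h_4}{16}+\frac{h_6}{12},\qquad\frac{h_2}{120}+\frac{h_6}{12}+\frac{h_{10}}{20},
\]
respectively. The remaining claims hold because $G$ increases on every interval free of poles.
\end{proof}

\begin{remark}\label{rem:count}
Fix $m\ge2$, and consider the monic polynomials of degree $m$ in $\ZZ[x]$ with $m-1$ roots in $(-2,2)$ and one root $\tau+\tau^{-1}$, where $1<\tau\le X$. Their coefficients are $O_m(X)$. The irreducible ones correspond bijectively to the Salem numbers $\tau\le X$ of degree $2m$. Only $O_m(X^{m-1})$ are reducible, since there are finitely many possible factors with all roots in $(-2,2)$.
\end{remark}

\subsection{Facets, volume and growth rate}

Place the origin of the Poincar\'e ball in the interior of $P$. The hyperplane of a facet bounds an open half-space disjoint from $P$. This half-space determines an open spherical cap in $\partial\HH^n$, the \emph{cap} of the facet. Facets that meet have caps that meet. We use the packing argument of Miller, Teng, Thurston and Vavasis \cite{MTTV}.

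\begin{lemma}\label{lem:caps}
In a family of facets, let $E$ be one with the smallest cap, of radius $r$, and let $\lambda\ge1$. Then at most $b(\lambda):=n(\lambda+2)^{n-1}$ caps of the family meet the concentric cap of radius $\lambda r$.
\end{lemma}

\begin{proof}
Suppose that the caps of $T\subset S$ have a common point. Then some chamber $gP$, $g\in W$, is separated from $P$ by all the hyperplanes of $T$. So $T$ lies in the descent set of $g$. It is therefore spherical, and $|T|\le n$. Each cap to be counted contains a cap of radius $r$ lying in the concentric cap of radius $(\lambda+2)r$. Now compare volumes.
\end{proof}

\begin{lemma}\label{lem:size}
The number of faces of $P$ is $\ll\vol(P)$, and $\vol(P)\ll N\ll\tau$.
\end{lemma}

\begin{proof}
By Samet's theorem \cite[Theorem 1.1]{Sam}, the number of conjugacy classes of maximal finite subgroups of a lattice in $\mathrm{Isom}^+\HH^n$ is at most a constant times the covolume. In the rotation subgroup of $W$, the stabiliser of a vertex of $P$ fixes no other point. These stabilisers are thus maximal finite and pairwise non-conjugate, and $v\ll\vol(P)$. There are at most $2^nv$ faces.

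The barycentric subdivision of $P$ has $n!\,v$ simplices, each of bounded volume, so $\vol(P)\ll v$. Removing the facets in order of increasing caps, we see from Lemma~\ref{lem:caps} that there are at most $2^{b(1)}N$ non-empty spherical sets. Hence $v\ll N$, and for $t>0$,
\[
F(t)=1-\frac N{1+t}+O\Big(\frac N{(1+t)^2}\Big).
\]
For large $N$, this is negative at $t=N/2-1$, so that $\tau>N/2-1$.
\end{proof}

\begin{lemma}\label{lem:one}
If $n$ is even, then $(-1)^{n/2}F(1)\gg\vol(P)$. If $n$ is odd, then $F(1)=0$ and $(-1)^{(n-1)/2}F'(1)\gg\vol(P)$.
\end{lemma}

\begin{proof}
Take a torsion-free subgroup $\Gamma\subset W$ of finite index $h$. The closed manifold $\HH^n/\Gamma$ has $h/|W_T|$ cells of type $T$, so its Euler characteristic is $(-1)^nhF(1)$. The Gauss--Bonnet theorem gives the claims about $F(1)$; compare \cite{Heck}.

Let $n$ be odd, and let $\Sigma$ be the quotient by $\Gamma$ of the disjoint union of all mirrors of $W$. It is a closed hyperbolic $(n-1)$-manifold of volume $h\area(\partial P)/2$, with $r_Th/|W_T|$ cells of type $T$. Hence
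\[
\chi(\Sigma)=-h\sum_T(-1)^{|T|}\frac{r_T}{|W_T|}=2hF'(1).
\]
Apply Gauss--Bonnet to $\Sigma$ and use the isoperimetric inequality $\area(\partial P)\ge(n-1)\vol(P)$.
\end{proof}

Let $n\ge4$, and let $R=E_1\cap E_2$ be a ridge with label $p\ge7$. Every other facet meeting $R$ is orthogonal to $E_1$ and $E_2$, so $R$ is a compact Coxeter polyhedron of dimension $n-2$. Let $\mu$ be a Margulis constant of $\HH^n$, and define $\rho_p$ by $\sinh\rho_p=\mu p/10$. Let $Z_R$ be the union of the segments of length $\rho_p$ that start on $R$, are orthogonal to $R$, and lie in the closed dihedral angle between $E_1$ and $E_2$.

\begin{lemma}\label{lem:tube}
For $n\ge4$, we have $Z_R\subset P$ for every such ridge, and
\[
\sum_{T\ \mathrm{spherical}}q_T^{\,n-2}\ll\vol(P).
\]
\end{lemma}

\begin{proof}
A point $z\in Z_R$ is at distance less than $\mu/2$ from the hyperplanes of $E_1$ and $E_2$. By the Margulis lemma, the elements of $S$ that move $z$ by less than $\mu$ generate a virtually nilpotent group. Such a Coxeter group is a product of finite and affine ones \cite{dlH}. Hence an edge of weight $7\le p<\infty$ in its diagram is a whole component.

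It follows that any further facet through $z$ is orthogonal to $E_1$ and $E_2$. A segment orthogonal to $R$ cannot cross the hyperplane of such a facet, so $Z_R\subset P$. It also follows that $z$ lies in at most $n/2$ of the sets $Z_R$. Finally,
\[
\vol(Z_R)=\vol(R)\,\frac\pi p\cdot\frac{\cosh^{n-1}\rho_p-1}{n-1}\gg p^{\,n-2}\vol(R).
\]
Thus $\sum_Rp_R^{\,n-2}\vol(R)\ll\vol(P)$, where $R$ runs over the ridges with label $p_R\ge7$. A face with $q_T>58$ lies in a ridge with label $q_T$. We conclude by applying Lemma~\ref{lem:size} to these ridges and to $P$.
\end{proof}

\section{The conjugates of a growth rate}\label{sec:conj}

\subsection{Degree and dihedral angles}

The numerator of $F$ may be reducible, so a growth rate of small degree could in principle come from a complicated growth function. The following result rules this out. For some families of triangles, related bounds follow from the study of cyclotomic factors of Coxeter polynomials in \cite{GHM,BT}.

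\begin{proposition}\label{prop:label}
If the growth rate of a compact Coxeter polyhedron has degree $d$, then all its labels are $\ll d^{\,2}$.
\end{proposition}

We need two lemmas. The first will show that the largest label gives a pole of $F$. For a point $R$ we put $F_R=1$, and for a segment $F_R=(t-1)/(t+1)$, in agreement with \eqref{eq:St}.

\begin{lemma}\label{lem:sign}
Let $p$ exceed a suitable absolute constant, and let $\zeta=e^{2\pi i/p}$. Let $R_1,\dots,R_s$, $s\ge1$, be compact Coxeter polyhedra of one dimension, all of whose degrees are less than $p$. Then $\sum_iF_{R_i}(\zeta)\ne0$.
\end{lemma}

\begin{proof}
In dimensions $0$ and $1$ this is clear. In dimensions $2$ and $3$, the number $2\cos(2\pi/p)$ lies to the right of all poles of each function $G$ of Lemma~\ref{lem:low}, so each $G$ is negative there.

Let $R$ have dimension at least $4$. For $0<q<p$ we have $|[q](\zeta)|=\sin(q\pi/p)/\sin(\pi/p)\ge1$. Write $f_T(\zeta)=|W_T|(1+\delta)$. As $f_T$ has non-negative coefficients, $|\delta|\ll r_T/p$ and $\delta=r_T(\zeta-1)/2+O(r_T^2/p^2)$. Moreover,
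\[
\frac1{f_T(\zeta)}=\frac{1-\delta}{|W_T|}+\frac{\delta^2}{f_T(\zeta)}.
\]
Since $r_T\ll q_T$, Lemma~\ref{lem:tube} gives $|F_R'(1)|\ll\vol(R)$ and
\[
F_R(\zeta)=F_R(1)+(\zeta-1)F_R'(1)+O\big(\vol(R)/p^2\big).
\]
By Lemma~\ref{lem:one}, for large $p$ the real part of $F_R(\zeta)$ in even dimension, and that of $F_R(\zeta)/(\zeta-1)$ in odd dimension, is non-zero with a sign depending only on the dimension.
\end{proof}

Let $\Phi_p$ be the $p$-th cyclotomic polynomial and $\sigma(p)$ the number of divisors of $p$. Below, $\zeta$ runs over the roots of $\Phi_p$, and $\alpha$ over the $d$ conjugates of $\tau$.

\begin{lemma}\label{lem:cyc}
For $p\ge2$ and $0<\eta\le1$,
\[
\prod_\alpha\prod_\zeta\max(|\alpha-\zeta|,\eta)\ \ge\ \tau^{\varphi(p)}\Big(\frac\eta{6p}\Big)^{d\sigma(p)}.
\]
\end{lemma}

\begin{proof}
Move $\alpha$ radially away from the unit circle, by at most $\eta/p$, to a point $\alpha'$ at distance at least $\eta/p$ from it. Then $|\alpha'-\zeta|\le(1+1/p)\max(|\alpha-\zeta|,\eta)$, so the inner product is at least $|\Phi_p(\alpha')|/3$. For $k\ge1$, the quotient $|\alpha'^k-1|/\max(1,|\alpha'|)^k$ lies between $\eta/(2p)$ and $2$. The M\"obius product for $\Phi_p$ now gives $|\Phi_p(\alpha')|\ge\max(1,|\alpha|)^{\varphi(p)}(\eta/(2p))^{\sigma(p)}$.
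\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:label}]
Let $p$ be the largest label. We may assume that it exceeds any given constant. Let $j\ge1$ be the largest number of factors $I_2(p)$ in a group $W_T$, and put $\Lambda=[p]^jF$. The faces $R$ of type $I_2(p)^j$ are Coxeter polyhedra of dimension $n-2j$, and all their degrees are less than $p$. By \eqref{eq:St}, Lemma~\ref{lem:sign} and Galois conjugation,
\begin{equation}\label{eq:lead}
\Lambda(\zeta)=\sum_RF_R(\zeta)\ne0\qquad\text{for every root $\zeta$ of $\Phi_p$.}
\end{equation}
On the disk $|t-\zeta|\le p^{-2}$ we have $|t^q-\zeta^q|\le2p|t-\zeta|$ for $q\le p$, while $|\zeta^q-1|\ge4/p$ for $0<q<p$. So on this disk
\begin{equation}\label{eq:disk}
\frac1{|[q](t)|}\le\frac6{|\zeta^q-1|}\le\frac{3p}2\quad(0<q<p),\qquad|[p](t)|\le p^2|t-\zeta|\le1.
\end{equation}
In particular, $\Lambda$ is holomorphic there. Let $m_\tau$ be the minimal polynomial of $\tau$.

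\smallskip\emph{Case 1.} Let $n\le3$. Then $j=1$, and $\Lambda(\zeta)$ equals $s$ or $s(\zeta-1)/(\zeta+1)$, where $s\ll\tau$ is the number of ridges with label $p$. Thus $|\Lambda(\zeta)|\ge2/p$. On the disk, $|\Lambda|\ll\tau p^3$ by \eqref{eq:disk} and Lemma~\ref{lem:size}. By the Schwarz lemma, there is an $\eta\gg\tau^{-1}p^{-6}$ such that no zero of $\Lambda$ is within distance $\eta$ of any $\zeta$. Every $\alpha$ is a zero of $\Lambda$. Hence the product in Lemma~\ref{lem:cyc} is the absolute value of the resultant of $m_\tau$ and $\Phi_p$, which is the order of the ring $\ZZ[t]/(m_\tau,\Phi_p)$.

The integer polynomial $\Lambda(t)\prod_{0<k<p}(1-t^k)^3$ is divisible by $m_\tau$ and has the value $p^3\Lambda(\zeta)$ at $\zeta$. Since $\zeta-1$ divides $p$, the number $m_\tau(\zeta)$ divides $p^4s$ in $\ZZ[\zeta]$. So the additive group of our ring is killed by $p^4s$, and it has $d$ generators. Therefore
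\[
\tau^{\varphi(p)}\le(p^4s)^d\,(6p/\eta)^{d\sigma(p)}.
\]
As $\tau>1.17$ by \cite{Hir,KK}, we obtain $\varphi(p)\ll d\,\sigma(p)\log p$.

\smallskip\emph{Case 2.} Let $n\ge4$. Put $\eta=p^{-n-3}$ and $\omega(\zeta)=\prod_{q=2}^{58}(2/|\zeta^q-1|)^n\ge1$. We estimate $\Lambda$ termwise on the circle $|t-\zeta|=\eta$. By Lemmas~\ref{lem:size} and~\ref{lem:tube}, there are $\ll\tau p^{2-n}$ sets $T$ with $j$ factors $I_2(p)$. Each has at most $(n-2)/2$ further degrees above $58$, so by \eqref{eq:disk} it contributes $\ll p^{(n-2)/2}\omega(\zeta)$. There are $\ll\tau$ other terms. Each retains a factor $[p]$ and contributes $\ll p^{n+2}\eta=1/p$. Altogether, $|\Lambda|\ll\tau\,\omega(\zeta)/p$ on the circle.

The function $H=\Lambda/m_\tau$ is holomorphic on the disk, so $\log|H|$ is subharmonic. The mean of $\log|t-\alpha|$ over the circle is $\log\max(|\alpha-\zeta|,\eta)$. Hence
\[
|H(\zeta)|\ll\frac{\tau\,\omega(\zeta)}{p\,\prod_\alpha\max(|\alpha-\zeta|,\eta)}.
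\]
Each $\zeta^q-1$ in $\omega$ is a non-zero algebraic integer, so $\prod_\zeta\omega(\zeta)\le2^{57n\varphi(p)}$. By Lemma~\ref{lem:cyc}, there is an absolute constant $C$ with
\[
\prod_\zeta|H(\zeta)|\le(C/p)^{\varphi(p)}\,(6p/\eta)^{d\sigma(p)}.
\]

On the other hand, $H\prod_{0<k<p}\Phi_k^n$ is an integer polynomial, and by \eqref{eq:lead} it does not vanish at $\zeta$. For $k<p$, the resultant of $\Phi_k$ and $\Phi_p$ has absolute value $\ell^{\varphi(k)}$ if $p/k$ is a power of a prime $\ell$, and $1$ otherwise \cite{Apo}. For a fixed $\ell\mid p$, these exponents $\varphi(k)$ add up to $\varphi(p)/(\ell-1)$. So
\[
\prod_\zeta|H(\zeta)|\ge\prod_{\ell\mid p}\ell^{-n\varphi(p)/(\ell-1)}.
\]
The two bounds give
\[
\log p\le\log C+n\sum_{\ell\mid p}\frac{\log\ell}{\ell-1}+O\Big(\frac{d\,\sigma(p)\log p}{\varphi(p)}\Big).
\]
The sum over $\ell$ is $o(\log p)$, and thus $\varphi(p)\ll d\,\sigma(p)$.

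\smallskip
Since $\varphi(p)/(\sigma(p)\log p)\gg\sqrt p$, both cases yield $p\ll d^{\,2}$.
\end{proof}

\subsection{Every degree contains Salem numbers that are not growth rates}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let the growth rate of $P$ be a Salem number of degree $d$. By Lemma~\ref{lem:cusp} and Proposition~\ref{prop:label}, $P$ is compact and all $q_T$ are at most some $L\ll d^{\,2}$. On the disk $|t-1|\le1/(3L)$ we have $|t^i-1|<1/2$ for $i\le L$, and so $|[q](t)|\ge q/2\ge1$ for $2\le q\le L$. By Lemma~\ref{lem:size}, $F$ is holomorphic on this disk with $|F|\ll\vol(P)$.

If $n$ is even, then $|F(1)|\gg\vol(P)$ by Lemma~\ref{lem:one}. The Schwarz lemma shows that all zeros of $F$ are at distance $\gg L^{-1}$ from $1$. If $n$ is odd, then $F(t)/(t-1)$ has modulus $\ll L\vol(P)$ on the disk and $\gg\vol(P)$ at its centre. Its zeros are at distance $\gg L^{-2}$ from $1$. This proves the first assertion.

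Put $m=d/2$ and $\delta=c\,d^{-4}$, and note that $|\alpha-1|^2=2-\alpha-\alpha^{-1}$ when $|\alpha|=1$. Fix a monic real polynomial $A_0$ of degree $m-1$ with simple roots in $(-2,2)$, one of them bigger than $2-\delta^2$. Consider the polynomials $x^m-A(x)$, where $A\in\ZZ[x]$ has degree $m-1$ and coefficients within $\varepsilon X$ of those of $\frac X2A_0$. Let $\varepsilon>0$ be small and fixed, and let $X$ be large. Each of these polynomials changes sign near every root of $A_0$, and its last root lies in $(2,X)$, as the trace shows. There are $\gg_dX^m$ of them. By Remark~\ref{rem:count}, they give $\gg_dX^m$ Salem numbers $\le X$ of degree $d$. Each has a conjugate closer than $\delta$ to $1$, so none is realisable.
\end{proof}

\section{The number of realisable Salem numbers}\label{sec:count}

\subsection{Dimensions two and three}

\begin{proposition}\label{prop:low}
Let $d\ge4$ be even. The number of Salem numbers $\le X$ of degree at most $d$ that are growth rates in dimension $2$ or $3$ is $\asymp_dX^{\kappa(d)}$ as $X\to\infty$. The lower bound is attained by polygons.
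\end{proposition}

\begin{proof}
Write the function $G$ of Lemma~\ref{lem:low} in lowest terms as
\[
G=\frac{AQ}{D},\qquad D=\prod_{k\in\mathcal K}\Psi_k,\qquad\mathcal K=\{k:a_k\ne0\},
\]
where $A$ is the minimal polynomial of $\tau+\tau^{-1}$. The zeros of $G$ are algebraic integers, so $Q\in\ZZ[x]$ is monic, and its roots lie in $(-2,2)$. If $\tau$ has degree at most $d$, then Proposition~\ref{prop:label} leaves finitely many possibilities for $\mathcal K$, and hence for $Q$. Fix both.

Let $\mathcal A$ be the affine space of all real vectors $(a_k)_{k\in\mathcal K}$ for which $Q$ divides $D\cdot(1-\sum a_kh_k)$, and let $r=\dim\mathcal A$. The quotient is a monic polynomial of fixed degree at most $d/2$ that depends affinely on the vector. So the possible $A$ are integer points of size $O_d(X)$ in an affine space of dimension at most $r$, and there are $O_d(X^r)$ of them.

Some $r$ of the coordinates, say $a_{k_1},\dots,a_{k_r}$, form a coordinate system on $\mathcal A$. Consider the point of $\mathcal A$ at which they all vanish. Since $Q$ is coprime to $D$, the quotient at this point is divisible by $\Psi_{k_1}\cdots\Psi_{k_r}$. Hence $\sum_i2\deg\Psi_{k_i}\le d$, and $r\le\kappa(d)$. This is the upper bound.

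For the lower bound, order the integers $k\ge2$ by $\deg\Psi_k$, and in case of a tie by size. Let $\mathcal K$ consist of the first $\kappa=\kappa(d)$ of them. It contains all divisors $\ge2$ of its elements. For $p\in\mathcal K$, choose integers $n_p$ between $X/(2\kappa)$ and $X/\kappa$. For large $X$, there is a hyperbolic polygon with exactly $n_p$ angles $\pi/p$ for each $p$, and its growth rate is at most $X$. By \eqref{eq:g}, the function $G=1-\sum n_pg_p$ has denominator $\prod_{k\in\mathcal K}\Psi_k$, so $\tau$ has degree at most $d$. The $g_p$ are linearly independent, and $G$ is determined by $\tau$ and one of finitely many $Q$. We obtain $\gg_dX^\kappa$ distinct growth rates. Only $O(X)$ of them are quadratic units, and $\kappa\ge2$.
\end{proof}

\subsection{Higher dimensions}

For $n\ge4$, the function $F$ has a parameter for each type of face, for instance for each product $I_2(p)\times I_2(q)$. Proposition~\ref{prop:label} alone allows too many types. The following auxiliary lemma reduces their number.

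\begin{lemma}\label{lem:smooth}
There is an absolute constant $B$ such that, for every label $p$ of a compact Coxeter polyhedron of dimension $n\ge4$, no prime factor of $\varphi(p)$ exceeds $B$.
\end{lemma}

\begin{proof}
Let $B\ge7$ be large. Let $K$ be the union of the real number fields reached from $\mathbb Q$ by successive extensions of degree at most $B$. It is a field, and it contains every real number of degree at most $B$ over it. The degrees of its elements have no prime factor above $B$. So it suffices to show that $\cos(\pi/p)\in K$ for every label $p$.

Call a label \emph{bad} if this fails; a bad label exceeds $B$. Call a vertex bad if it lies on a ridge with a bad label. Call an edge $e$, of length $l_e$, bad if it has a bad end or if $z_e:=\exp(l_e)\notin K$. Suppose that a bad label exists. Among the facets containing a bad edge, let $E$ have the smallest cap.

\smallskip\emph{Step 1. Passing along an edge.} In the hyperboloid model, a vertex $w$ and the unit normals of the facets through $w$ form a basis of $\mathbb R^{n,1}$. Let $e$ join vertices $w,w'$ that are not bad. Since $K$ is closed under real square roots, the unit tangent vector $u$ of $e$ at $w$ has coordinates in $K$. We have $w'=w\cosh l_e+u\sinh l_e$, and the tangent vector at $w'$ is $u'=w\sinh l_e+u\cosh l_e$. The new normal at $w'$ is a $K$-linear combination of $u'$ and the normals along $e$. So the change of basis is a matrix $M_e(z_e)$ with entries in $K+Kz_e+Kz_e^{-1}$, whose coefficients depend only on the dihedral angles at $w$ and $w'$. The same holds inside any face of $P$ containing $e$.

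In particular, suppose that two facets $E_1,E_2$ meet with a bad label. Then every open half-space $U$ meeting both of them contains an end of a bad edge. Indeed, the vertices of $P$ in $U$ span a connected graph, which contains a vertex of $E_1$ and a vertex of $E_2$. If none of its vertices were an end of a bad edge, the product of the normals of $E_1$ and $E_2$ would lie in $K$.

\smallskip\emph{Step 2. The facet $E$ has a bad vertex.} Suppose not. An edge is determined by the facets containing it, so by Lemma~\ref{lem:caps} there are at most $2^{b(1)}$ bad edges in $E$. As $n\ge4$, there is a $3$-dimensional face $\Delta\subset E$ containing one of them. Replace $z_e$ by a variable for each bad edge of $\Delta$, and require that the product of the matrices $M_e$ for $\Delta$ around each $2$-face be the identity. After clearing denominators and summing squares, this becomes a single polynomial equation over $K$, of bounded degree and in a bounded number of variables.

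The true values of the $z_e$ form an isolated real solution. Indeed, $\partial\Delta$ is simply connected, so a nearby solution assigns a basis to every vertex and a unit normal to every $2$-face, close to the original ones. Since $\Delta$ is simple, these normals define a polyhedron with the same combinatorics and dihedral angles as $\Delta$, and with edge lengths $\log z_e$. The faces of $P$ have non-obtuse dihedral angles \cite{Vin}. By the uniqueness part of Andreev's theorem \cite{RHD}, a compact polyhedron in $\HH^3$ with non-obtuse angles is determined by its combinatorics and its angles; for a tetrahedron this follows from the Gram matrix. So the nearby solution is the original one.

The coordinates of an isolated real solution have bounded degree over $K$. To see this, apply Tarski's quantifier elimination to the statement that $z$ is a coordinate of an isolated real zero, treating the coefficients of the equation as variables. We get a Boolean combination of sign conditions on a fixed finite list of integer polynomials. For our coefficients it holds for only finitely many $z$. Each of them is therefore a root of a listed polynomial that does not vanish identically in $z$. For $B$ large, it follows that $z_e\in K$ for all edges of $\Delta$, a contradiction.

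\smallskip\emph{Step 3. The facet $E$ has no bad vertex.} Let $y\in E$ lie on a ridge $R=E_1\cap E_2$ with bad label $p$. By Lemma~\ref{lem:size}, $\vol(R)\gg1$. So $R$ contains a geodesic segment $y(s)$, $0\le s\le s_0$, with $y(0)=y$ and with $s_0>0$ an absolute constant. Let $u$ be the unit vector orthogonal to the linear span of $R$ that points into $E_1$. The rays $\rho\mapsto y(s)\cosh\rho+u\sinh\rho$ have distinct endpoints $\xi(s)\in\partial\HH^n$. Up to isometry, this configuration depends only on $n$. Fix neighbourhoods $\Omega_1$ of $\xi(0)$ and $\Omega_2$ of $\xi(s_0)$ that are at angular distance $\theta>0$ as seen from $y$.

In the ball model, let the cap of $E$ have centre $\xi$ and radius $r$, so that $|y-\xi|\le r$ and $1-|y|^2\le2r$. For $\lambda\ge4$, two ideal points $\eta,\eta'$ outside the concentric cap of radius $\lambda r$ are seen from $y$ at chordal distance
\[
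\frac{(1-|y|^2)\,|\eta-\eta'|}{|\eta-y|\,|\eta'-y|}\le2r\Big(\frac1{|\eta-y|}+\frac1{|\eta'-y|}\Big)\ll\frac1\lambda.
\]
So for an integer $\lambda$ depending only on $\theta$, this cap contains $\Omega_1$ or $\Omega_2$.

Put $k=2^{b(\lambda)+1}+1$. In each $\Omega_i$, choose $k$ disjoint open caps around points $\xi(s)$, and consider the half-spaces they span. Choose $\rho$ such that each half-space contains the ball of radius $\mu$ around the point with parameter $\rho$ on its ray. None of these choices depends on $P$ or $B$, so we may assume that $\rho_p\ge\rho$. By Lemma~\ref{lem:tube}, each of the half-spaces then meets both $E_1$ and $E_2$. By Step 1, it contains an end of a bad edge.

Consider the $k$ disjoint half-spaces of an $\Omega_i$ that lies in the cap of radius $\lambda r$. They yield at least $k/2>2^{b(\lambda)}$ bad edges. A facet containing one of these edges meets one of the half-spaces, so its cap meets $\Omega_i$. By Lemma~\ref{lem:caps}, there are at most $b(\lambda)$ such facets, and hence at most $2^{b(\lambda)}$ such edges. This is a contradiction.

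\smallskip
Steps 2 and 3 are incompatible, so there is no bad label.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:cusp} and Proposition~\ref{prop:low}, it remains to bound the contribution of compact polyhedra with $4\le n\le29$. Let $\mathcal L$ be the set of all their labels, and let $\varepsilon=1/200$. If a prime $\ell$ divides an element of $\mathcal L$, then $\ell-1$ has no prime factor above $B$, by Lemma~\ref{lem:smooth}. The sum of $\ell^{-\varepsilon}$ over these primes converges, and so
\[
\sum_{p\in\mathcal L}p^{-\varepsilon}\le\prod_\ell(1-\ell^{-\varepsilon})^{-1}<\infty.
\]
Hence $\mathcal L$ has $\ll L^\varepsilon$ elements up to $L$.

Suppose that $\tau\le X$ has degree at most $d$. By Proposition~\ref{prop:label}, the degrees of all groups $W_T$ belong to a fixed set with $\ll d^{\,2\varepsilon}$ elements. So the terms of \eqref{eq:St} come from a fixed list of $\nu\ll d^{\,58\varepsilon}=d^{\,0.29}$ functions. By Lemma~\ref{lem:size}, each occurs $O(X)$ times. This leaves $O_d(X^\nu)$ possibilities for $F$, and hence for $\tau$. Since $\kappa(d)\gg\sqrt d$, we have $\nu\le\kappa(d)$ for all large $d$.
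\end{proof}

\section{Pieces of the right-angled $120$-cell}\label{sec:120}

For compact Coxeter polyhedra in $\HH^4$, we have $F(1)>0$ and $F(\infty)=1$, so the number of real zeros $t>1$ of $F$ is even. We shall arrange that the second zero lies at $x=3$, where it splits off as a rational factor. The polyhedra are glued along facets, like the garlands of Zehrt and Zehrt-Liebend\"orfer \cite{ZZ} and the dominoes of Umemoto \cite{Ume}, whose growth rates are $2$-Salem numbers in infinitely many cases.

A simple $4$-polyhedron has $N+v$ ridges. Sharing the term of each edge between its ends, we can rewrite \eqref{eq:St} as
\begin{equation}\label{eq:four}
F=1-Ng_2+\sum_{R}(g_2-g_{p_R})+\sum_w\beta_w,\qquad\beta_w=\frac1{[2]^2}-\frac12\sum_{e\ni w}\frac1{f_e}+\frac1{f_w},
\end{equation}
where $R$, $e$ and $w$ denote ridges, edges and vertices. Here $g_2=\frac1{x+2}$, $g_3=\frac1{x+1}$ and $g_4=\frac{x+1}{x(x+2)}$. One finds $\beta_w=g_pg_q$ for a vertex of type $I_2(p)\times I_2(q)$, and
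\[
\beta_w=\frac1{36(x-1)}+\frac1{4(x+1)}+\frac1{4x}-\frac{19}{36(x+2)}+\frac1{6(x+2)^2}
\]
for a vertex of type $B_3\times A_1$.

Call a facet \emph{free} if it is orthogonal to all other facets that it meets. Gluing Coxeter polyhedra $P',P''$ along congruent free facets $\Delta$ gives a Coxeter polyhedron $P$. The faces inside $\Delta$ disappear, and the other faces meeting $\Delta$ merge in pairs. As in \cite{ZZ}, formula \eqref{eq:St} yields
\begin{equation}\label{eq:glue}
F_P=F_{P'}+F_{P''}-\frac{t-1}{t+1}\,F_\Delta.
\end{equation}
For the right-angled dodecahedron, the subtracted term is $J(x)=(x-2)(x-8)/(x+2)^2$.

\begin{lemma}\label{lem:blocks}
There are compact Coxeter polyhedra $P_0,\dots,P_8\subset\HH^4$, each with a free facet that is a right-angled dodecahedron, such that $P_1$ has three pairwise disjoint such facets and the functions $u_i=F_{P_i}-J$ have the following properties. Put $D_0=x^2(x+2)^2$.
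\begin{enumerate}
\item For $i\le3$, the polynomials $D_0u_i$ are those in Table~\ref{tab}.
\item The denominators of $u_4$ and $u_5$ divide $D_0(x^2-1)$, and $u_4$ has poles at $1$ and $-1$.
\item The denominator of $u_6$ divides $D_0(x^2-1)(x+1)$, and $u_6$ has a double pole at $-1$.
\item The denominators of $u_7$ and $u_8$ divide $D_0\Psi_5$, and $u_7$ has poles at both roots of $\Psi_5=x^2+x-1$.
\item The functions $u_0,\dots,u_8$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc|l|r}
$i$&$N$&$r_4$&$v_{22}$&$v_{24}$&$v_{44}$&$D_0u_i$&$225\,u_i(3)$\\\hline
0&120&0&600&0&0&$-106x^3+348x^2$&$270$\\
1&76&12&290&60&0&$-62x^3+174x^2+36x$&$0$\\
2&48&16&137&64&4&$-34x^3+81x^2+40x+4$&$-65$\\
3&31&15&65&51&6&$-17x^3+33x^2+33x+6$&$-57$
\end{tabular}
\medskip
\caption{The polyhedron $P_i$ has $r_4$ ridges with label $4$ and $v_{pq}$ vertices of type $I_2(p)\times I_2(q)$. All its other labels are $2$.}
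\label{tab}
\end{table}

\begin{proof}
Let $\Cell\subset\HH^4$ be the right-angled $120$-cell, with symmetry group $H_4$. Put $\vartheta=(1+\sqrt5)/2$. The facets of $\Cell$ correspond to the $120$ unit roots of $H_4$. These are the vectors $\pm e_i$, the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the even permutations of $\frac12(\pm\vartheta,\pm1,\pm\vartheta^{-1},0)$. Two distinct facets meet exactly when their roots have product $\vartheta/2$.

For a reflection subgroup $V\subset H_4$, let $\Cell[V]$ be the intersection of $\Cell$ with a chamber of $V$. A mirror meets a facet at the angle $\pi/2$ or $\pi/4$, so $\Cell[V]$ is a Coxeter polyhedron. Its vertices are centres of faces of $\Cell$. The stabilisers in $H_4$ of a vertex, an edge, a ridge and a facet are $A_3$, $A_2\times A_1$, $A_1\times I_2(5)$ and $H_3$. The stabiliser in $V$ of a face of codimension $k$ splits as $V'\times V''$, where $V'$ fixes the face pointwise and $V''$ acts on it. The centre of the face gives a vertex exactly when $V''$ has rank $4-k$, and this vertex has type $(A_1^k\rtimes V')\times V''$.

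Suppose that a root $a$ has product either $0$ or at least $1/2$ with each simple root of $V$. A mirror of the second kind misses the facet of $a$, because $a$ and its mirror image have product at most $1/2$. So $a$ gives a free facet of $\Cell[V]$, namely a dodecahedron cut by the mirrors of the first kind.

\smallskip\emph{The polyhedra $P_0,\dots,P_3$.} Put $P_i=\Cell[A_1^i]$, with simple roots $e_1,\dots,e_i$. The root $\frac12(1,1,1,1)$ gives a free dodecahedron. In $P_1$, so do $e_1$ and $\frac12(1,-1,-1,-1)$, and the three are pairwise disjoint. The root $e_2$ gives a free half dodecahedron of $P_1$, disjoint from the facet of $e_1$.

The group $H_4$ is transitive on its $60$ mirrors and on its $450$ orthogonal pairs of mirrors. Double counting with the stabilisers above gives the following data. A mirror contains $60$ vertices and $12$ ridges, and it cuts $20$ edges and $30$ facets in half. The plane common to two orthogonal mirrors contains $4$ vertices and the centres of $8$ edges, $8$ ridges and $4$ facets; each of these edges and ridges lies in exactly one of the two mirrors. The line common to three orthogonal mirrors passes through two centres of facets. Counting orbits gives the left part of Table~\ref{tab}. By \eqref{eq:four},
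\[
D_0u_i=(14-N)x^3+(v-2N-r_4-12)x^2+(v_{24}+2v_{44}-2r_4)x+v_{44},
\]
which gives the right part. The four polynomials are independent: their span contains $D_0(8u_3-12u_2+6u_1-u_0)=6x^3-12x^2$, and hence $x^3$, $x^2$, $x$ and $1$.

\smallskip\emph{The polyhedra $P_4,P_5,P_6$.} The plane fixed by one of the $200$ conjugate subgroups $A_2$ contains $12$ vertices of $\Cell$, and it contains $6$ roots, which form a second system $A_2$. So $\Cell[A_2]$ has one ridge with label $3$ and $12$ vertices of type $B_3\times A_1$. In $\Cell[A_2\times A_1]$, this ridge is cut in half. The cut ends at midpoints of edges of $\Cell$, since no other proper face is stabilised by $A_2\times A_1$. This gives $6+2=8$ vertices of type $B_3\times A_1$. By \eqref{eq:four}, the residues of $F$ at $x=1$ and $x=-1$ are $(\frac13,2)$ for the first polyhedron and $(\frac29,1)$ for the second. These pairs are not proportional. In $\Cell[A_2\times A_2]$, the centre of $\Cell$ is a vertex with $\beta_w=g_3^2$, and no other term has a double pole at $-1$.

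The sum of the two simple roots of $A_2$ gives a free facet in each of the three polyhedra. It is a whole, a half and a sixth of a dodecahedron, respectively. Put $P_4=\Cell[A_2]$. A root orthogonal to $A_2$ gives a free sixth of a dodecahedron in $P_4$, disjoint from the whole one. Let $P_5$ be $\Cell[A_2\times A_1]$ glued to $P_1$ along the half dodecahedra. Let $P_6$ be $\Cell[A_2\times A_2]$ glued to $P_4$ along the sixths. By Lemma~\ref{lem:low}, the last term of \eqref{eq:glue} has a denominator dividing $D_0$ for the half, and $D_0(x^2-1)$ for the sixth. So the residues of $u_5$ at $\pm1$ and the double pole of $u_6$ are as above. This proves (2) and (3).

\smallskip\emph{The polyhedra $P_7,P_8$.} The roots $e_1$ and $\frac12(-\vartheta,1,\vartheta^{-1},0)$ are simple roots of a subgroup $I_2(5)$. Adding $e_4$ gives $I_2(5)\times A_1$. In both cases, the root $\frac12(0,\vartheta,\vartheta^{-1},1)$ gives a free half dodecahedron. Gluing $P_1$ to it, we obtain $P_7$ and $P_8$.

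The plane fixed by one of the $72$ conjugate subgroups $I_2(5)$ meets $\Cell$ in a decagon whose vertices are centres of ridges. The additional mirror passes through two of these vertices, since only ridges are stabilised by $I_2(5)\times A_1$. Hence the terms of \eqref{eq:four} with poles at the roots of $\Psi_5$ add up to $(10g_2-1)g_5$ and $(4g_2+2g_4-1)g_5$, respectively. Modulo $\Psi_5$, the two brackets equal $9-10x$ and $5-4x$, which are not proportional. This proves (4).

\smallskip
For (5), consider a linear relation. The poles at the roots of $\Psi_5$ exclude $u_7$ and $u_8$ from it. The double pole at $-1$ then excludes $u_6$, and the residues at $\pm1$ exclude $u_4$ and $u_5$. The remaining four functions are independent.
\end{proof}

Let $n_0,\dots,n_8\ge0$ be integers, with $n_1$ positive and at least the sum of the others. Glue $n_1$ copies of $P_1$ into a chain, using two of their three dodecahedra. For each $i\ne1$, attach $n_i$ copies of $P_i$ to unused ones. By \eqref{eq:glue}, the result is a compact Coxeter polyhedron with
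\begin{equation}\label{eq:family}
F=J+\sum_in_iu_i.
\end{equation}
Since $225\,J(3)=-45$, Table~\ref{tab} shows that
\begin{equation}\label{eq:point}
J(3)+11\,u_0(3)+45\,u_2(3)=0.
\end{equation}

\begin{example}
Take $(n_0,n_1,n_2)=(11,56,45)$ and $n_i=0$ for $i\ge3$. Then
\[
D_0F=(x-3)(x^3-6175x^2-1292x-60).
\]
The cubic has a root in each of the intervals $(-1,-\frac1{10})$, $(-\frac1{10},0)$ and $(6175,6176)$, so it is irreducible. The growth rate of this polyhedron in $\HH^4$ is the Salem number with minimal polynomial
\[
t^6-6175t^5-1289t^4-12410t^3-1289t^2-6175t+1.
\]
\end{example}

In general we locate the zeros by perturbing a dominant term, a device also used by Oh \cite{Oh} for abstract right-angled groups.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $m=d/2$. For $m=5,6,7,8$, let $I$ be the set
\[
\{0,\dots,5\},\qquad\{0,\dots,6\},\qquad\{0,\dots,5,7,8\},\qquad\{0,\dots,8\},
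\]
respectively. By Lemma~\ref{lem:blocks}, the least common denominator $D$ of the $u_i$, $i\in I$, has degree $|I|=m+1$.

Call a rational function \emph{admissible} if it has a simple zero at $\infty$ and a simple zero at $3$, and all its other zeros are simple and lie in $(-2,2)$. The function
\[
u_1=-\frac{(x-3)(62x+12)}{x(x+2)^2}
\]
is admissible. As $u_0(3)>0>u_2(3)$, we can add to each $u_i$, $i\ge2$, a non-negative multiple of $u_0$ or $u_2$ to obtain a function $\tilde u_i$ vanishing at $3$. For $i=2$, this is a positive multiple of $u_0$.

Starting from $u_1$, add successively $\varepsilon_i\tilde u_i$ for the indices $i\ge2$ in $I$, in increasing order, with each $\varepsilon_i>0$ sufficiently small. The existing poles persist. For $i=2,4,6,7$, the denominator acquires the factor $x$, $x^2-1$, $x+1$ and $\Psi_5$, respectively, and otherwise it is unchanged. Each new factor has simple roots in $(-2,2)$ and is coprime to the current numerator. For $x$ and $x+1$, this is because they already divide the denominator. For $x^2-1$, the current zeros are close to $3$, $-\frac6{31}$ and $0$, and for $\Psi_5$ they are close to these numbers or to $\pm1$. The new numerator is a small real perturbation of the old one times the new factor, and it vanishes at $3$. So admissibility is preserved. We end with an admissible function
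\[
u=\sum_{i\in I}w_iu_i
\]
with denominator $D$, where all $w_i>0$ and $w_1$ exceeds the sum of the others.

Let $Y$ be large and $\varepsilon>0$ small and fixed. Consider the vectors $(n_i)\in\ZZ^I$ with
\[
J(3)+\sum_{i\in I}n_iu_i(3)=0,\qquad|n_i-Yw_i|\le\varepsilon Y.
\]
The equation has rational coefficients, and by \eqref{eq:point} it has an integer solution. Its integer solutions thus form a translate of a lattice of rank $m$. The real span of this lattice contains $(w_i)$, so there are $\gg Y^m$ such vectors.

Each vector gives a polyhedron as in \eqref{eq:family}, and $DF\in\ZZ[x]$ is monic of degree $m+1$. On $[-2,2]$, the polynomial $DF/Y$ is uniformly close to $Du$, so it has $m-1$ roots in $(-2,2)$. Its other two roots are $3$ and $\tau+\tau^{-1}$, where $\tau\asymp N\asymp Y$ by Lemma~\ref{lem:size}. By Lemma~\ref{lem:blocks}(5), distinct vectors give distinct polynomials $DF/(x-3)$. By Remark~\ref{rem:count}, all but $O(Y^{m-1})$ of them are irreducible. Taking for $Y$ a small constant times $X$, we obtain $\gg X^m$ Salem numbers $\le X$ of degree $d$ as growth rates.
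\end{proof}

\begin{remark}
By Theorem~\ref{thm3}, $R_d(X)\gg X^8$ for $d\ge16$, whereas $\kappa(22)=7$. Hence the estimate $R_d(X)\asymp_dX^{\kappa(d)}$ holds for $d=4,6,8$, fails for every even $d$ from $10$ to $22$, and holds again for all large $d$.
\end{remark}

\end{document}
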